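\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bn}{{\mathbb B}_n}

\begin{document}

\title[A B\'ezout inequality and Bergman spaces]
{A B\'ezout Inequality for Smooth Mappings and Characterizations of Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $C^s$ mapping $F$ of a cube in $\R^k$ into $\R^k$, $s>1$, the sum
of $|\det DF|^{1/(s-1)}$ over the zeros of $F$ is bounded in terms of the $C^s$ norm. The
exponent is sharp. We use this to determine, for every homogeneous elliptic system with
constant coefficients and every $p>0$, exactly which integrals of $|F|^{p-q}|DF|^q$
characterize the Bergman space of solutions.
\end{abstract}

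\maketitle

\section{Introduction}

Write $\bn$ for the unit ball of $\C^n$. Given $\alpha>-1$, let $dv_\alpha$ be the
probability measure on $\bn$ whose density is a multiple of $(1-|z|^2)^\alpha$. The
invariant gradient of a holomorphic function $f$ is defined by
$|\widetilde\nabla f(z)|=|\nabla(f\circ\varphi_z)(0)|$, where $\varphi_z$ is the involutive
automorphism that exchanges $0$ and $z$. Pavlovi\'c and Zhu \cite{pz} described the norm
of the Bergman space $A^p_\alpha$ in the following way.

\begin{thm}\label{pz}
If $p>0$, $\alpha>-1$, and $0<q<p+2$, then
$$\int_{\bn}|f|^p\,dv_\alpha\sim|f(0)|^p+\int_{\bn}|f|^{p-q}|\widetilde\nabla f|^q\,dv_\alpha$$
for holomorphic functions $f$ in $\bn$. This is false for $q\ge p+2$.
\end{thm}

The delicate range is $q>p$, where the integrand is singular on the zero set of $f$ and
yet the bound does not depend on that set. The proof in \cite{pz} reduces this range to
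the case $q=2$, which rests on the subharmonicity of all positive powers of $|f|$. That
property is special. For the gradient of a harmonic function in $\R^d$, for instance, it
holds in general only for powers $p\ge(d-2)/(d-1)$; see \cite{sw}.

Our aim is to show that the singular part of Theorem~\ref{pz} comes from a general fact
about the zeros of smooth mappings, in which no differential equation is involved.

Let $s>1$ and write $s=j+\gamma$, with $j$ an integer and $0<\gamma\le1$. By $C^s$ we mean
$C^{j,\gamma}$. For integer $s$ this class contains all $s$ times continuously
differentiable mappings of a closed cube. Our main result is the following.

\begin{thm}\label{bezout}
For $k\ge1$ and $s>1$ there is a constant $C=C(k,s)$ such that
$$\sum_{x:\,F(x)=y}|\det DF(x)|^{\frac1{s-1}}\le C\prod_{i=1}^k\|F_i\|_{C^s}^{\frac1{s-1}}$$
for every $C^s$ mapping $F=(F_1,\dots,F_k):[0,1]^k\to\R^k$ and every $y\in\R^k$.
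\end{thm}

B\'ezout's theorem bounds the number of nondegenerate solutions of a polynomial system.
A smooth system can have infinitely many, and Theorem~\ref{bezout} identifies the power of
the Jacobian with which they have to be counted. We will see that no smaller power works.

The case $k=1$ follows from the theorem of Ghisi and Gobbino \cite{gg} on the regularity
of $|F|^{1/s}$. In several variables, the method of comparing a smooth mapping with its
Taylor polynomials and applying semialgebraic geometry is due to Yomdin \cite{yomdin,yc},
and we use it here. The closest result known to us is the coarse B\'ezout theorem of
\cite{coarse}, which bounds, for each $\delta>0$, the number of components of
$\{|F|<\delta\}$ that contain zeros. Such an estimate concerns one scale. A zero in
Theorem~\ref{bezout} has $k$ scales, one for each singular value of $DF$, and the
difficulty is to sum over all of them without a logarithmic loss.

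We now describe the consequences for Bergman spaces. Let $B$ be the unit ball of $\R^d$ and
$dV_\alpha(x)=(1-|x|^2)^\alpha dx$. A {\it system} $\mathcal AF=0$, for smooth mappings $F$
with values in $\R^m$, will mean finitely many linear differential equations with constant
real coefficients, each homogeneous of some positive order. It is {\it elliptic} if its
symbol $\mathcal A(\xi)$ is injective for all $\xi\in\R^d\setminus\{0\}$.

If $F$ is a solution, then so is the linear mapping $DF(x)$ for each fixed $x$. We assume
that there is a nonconstant solution, and we set
$$\kappa=\min\{\operatorname{rank}M:\ M\hbox{ is a nonzero linear solution}\}.$$

\begin{thm}\label{systems}
Let $\mathcal A$ be elliptic, $p>0$, and $\alpha>-1$. For a solution $F$ in $B$ put
$$G_q(x)=|F(x)|^{p-q}\left[(1-|x|^2)|DF(x)|\right]^q.$$
\begin{enumerate}
\item[(a)] If $0<q<p+\kappa$, then
$$\int_B|F|^p\,dV_\alpha\sim|F(0)|^p+\int_BG_q\,dV_\alpha.$$
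\item[(b)] If $q=p+\kappa$, then for all $\lambda>0$,
$$V_\alpha\{G_q>\lambda\}\le\frac C\lambda\int_B|F|^p\,dV_\alpha.$$
\item[(c)] If $q\ge p+\kappa$, then $G_q$ fails to be integrable for some linear solution.
\end{enumerate}
\end{thm}

For harmonic and polyharmonic functions $\kappa=1$. Every elliptic system of first order
has $\kappa\ge2$, and $\kappa=2$ for holomorphic functions and for gradients of harmonic
functions. Thus the range $q<p+2$ is valid for all first order elliptic systems and all
$p>0$, including the exponents for which $|F|^p$ is not subharmonic. For harmonic
gradients this is related to the size of critical sets, on which see \cite{nv} and the
recent papers \cite{sz,lin}. Jacobians also play a role in \cite{sz}. We use none of
these results.

Theorem~\ref{bezout} also gives new information in the holomorphic setting. For a
holomorphic mapping $f:\bn\to\C^m$ and $1\le k\le\min(m,n)$, let $\widetilde\mu_kf(z)$ be
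the geometric mean of the $k$ largest singular values of the complex matrix
$(f\circ\varphi_z)'(0)$.

\begin{thm}\label{maps}
Let $p>0$ and $\alpha>-1$. If $0<q<p+2k$, then
$$\int_{\bn}|f|^{p-q}(\widetilde\mu_kf)^q\,dv_\alpha\le C\int_{\bn}|f|^p\,dv_\alpha$$
for all holomorphic $f:\bn\to\C^m$. If $q=p+2k$, the integrand on the left belongs to weak
$L^1(dv_\alpha)$, with the same bound.
\end{thm}

When $m=k=1$ we have $\widetilde\mu_1f=|\widetilde\nabla f|$, so the last assertion supplies
an endpoint estimate for Theorem~\ref{pz}.

The singular values of a real matrix are written $\sigma_1\ge\sigma_2\ge\cdots$. In the
products above, the value is taken to be zero wherever the factor containing the derivative
vanishes. The letters $c$ and $C$ stand for positive constants that depend only on the
dimensions, the exponents, and the system.

\section{The case $\sigma_1\ge1$}

We prove Theorem~\ref{bezout} by induction on $k$. In this section we count the zeros at
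which the derivative is not small, and in the next one we reduce the general case to this.

The induction requires a more flexible statement. Let $[H]$ be the H\"older seminorm of
order $\gamma$ of $D^jH$. We call $F:\R^k\to\R^k$ {\it admissible} if $F=P+H$, where $P$ is
a polynomial mapping of degree at most $s$ and $[H]\le1$. No bound is imposed on $P$. Put
$Q_0=[0,1)^k$ and
$$A(F)=\sup_{Q_0}|F|,\qquad r_l(x)=\min\left(1,\sigma_l(DF(x))^{\frac1{s-1}}\right),
\qquad w_F=r_1r_2\cdots r_k.$$
Let $Z(F)$ be the set of zeros of $F$ in $Q_0$ at which $\det DF\ne0$.

\begin{prop}\label{main}
There are constants $C$ and $N$, depending only on $k$ and $s$, such that every admissible
$F$ satisfies
$$\sum_{x\in Z(F)}w_F(x)\le C\log^N(2+A(F)).$$
\end{prop}

For a cube $Q=x_Q+\ell Q_0$ we write $\ell(Q)=\ell$ and
$$F_Q(x)=\ell^{-s}F(x_Q+\ell x).$$
The mapping $F_Q$ is admissible whenever $F$ is. Dyadic cubes are half-open, and $3Q_0$
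denotes $[-1,2)^k$. We start with three preparatory lemmas.

\begin{lemma}\label{taylor}
Let $F$ be admissible. For each $y$ there is a polynomial mapping $P_y$ of degree at most
$s$ such that
$$|F(x)-P_y(x)|\le C|x-y|^s,\qquad|DF(x)-DP_y(x)|\le C|x-y|^{s-1}.$$
Moreover, $\|F\|_{C^s(3Q_0)}\le C(1+A(F))$.
\end{lemma}

\begin{proof}
Add to $P$ the Taylor polynomial of $H$ of order $j$ at $y$. For the last assertion, note
that $\|F-P_0\|_{C^s(3Q_0)}\le C$ and use the equivalence of norms on polynomials of
bounded degree.
\end{proof}

\begin{lemma}\label{kurdyka}
A semialgebraic set $E\subset\R^M\times\R^k$ is a finite union of semialgebraic sets $E_i$
with the following property. For each $\tau\in\R^M$, any two points $y,y'$ of the fiber
$\{y:(\tau,y)\in E_i\}$ can be joined in that fiber by an arc of length at most $C|y-y'|$,
where $C$ is independent of $\tau$.
\end{lemma}

\begin{proof}
This is Kurdyka's decomposition \cite{kurdyka}, in the form with parameters given in
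\cite{kp}.
\end{proof}

\begin{lemma}\label{poly}
There is $C_0=C_0(k,s)$ such that, for every polynomial mapping $T:\R^k\to\R^k$ of degree
at most $s$ and every $a>0$, the set $\{\sigma_k(DT)>a\}$ is a union of at most $C_0$ sets,
on each of which
$$|T(x)-T(x')|\ge\frac a{C_0}\,|x-x'|.$$
\end{lemma}

\begin{proof}
Consider the semialgebraic set of all $(T,a,y,x)$ with $T(x)=y$ and $\sigma_k(DT(x))>a>0$.
Its fibers over $(T,a,y)$ are discrete, hence finite. By cell decomposition it is a finite
union of graphs $x=g(T,a,y)$ of continuous semialgebraic mappings. Apply
Lemma~\ref{kurdyka}, with $\tau=(T,a)$, to the domain of each $g$.

For fixed $(T,a)$, the mapping $g$ agrees near each point of its domain with a local
inverse of $T$, whose derivative has operator norm less than $1/a$. Following the arcs of
Lemma~\ref{kurdyka}, we see that $g$ has Lipschitz constant at most $C/a$ on each piece.
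\end{proof}

The next lemma says that, below the scale $r_l$, the zero set has codimension at least $l$.

\begin{lemma}\label{cover}
Let $F$ be admissible, $1\le l\le k$, and let $Q$ be a cube of side $\ell$. The zeros
$x\in Q$ of $F$ with $\sigma_l(DF(x))\ge\ell^{s-1}$ lie in at most $C(\ell/t)^{k-l}$ dyadic
cubes of any given side $t\le\ell$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, for every $i$-dimensional subspace of $\R^k$ there is a
projection $\pi$ onto $i$ of the coordinates with $|\pi v|\ge c|v|$ on that subspace.

Put $a=\ell^{s-1}$ and let $x$ be one of the zeros in question. There is an
$l$-dimensional subspace on which $|DF(x)v|\ge a|v|$. Applying the remark above to its
image, we find a mapping $F_I$, made of $l$ components of $F$, with
$\sigma_l(DF_I(x))\ge ca$. Applying it to the kernel of $DF_I(x)$, we find a projection
$\pi$ onto $k-l$ coordinates that is bounded below on this kernel. Hence
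$$T=(a^{-1}F_I,\pi)$$
satisfies $\sigma_k(DT(x))\ge c_1$, where $c_1=c_1(k)>0$. There are boundedly many choices
of $I$ and $\pi$, so we may fix them.

Divide $Q$ into cubes of side $\eta\ell$. On each of them, Lemma~\ref{taylor} gives a
polynomial mapping $T'$ of degree at most $s$ such that $T-T'$ has Lipschitz constant at
most $C\eta^{s-1}$. Choose $\eta=\eta(k,s)$ so that this is less than $c_1/(4C_0)$. By
Lemma~\ref{poly}, applied to $T'$ and $c_1/2$, our zeros fall into boundedly many sets on
which
$$|\pi x-\pi x'|=|T(x)-T(x')|\ge\frac{c_1}{4C_0}\,|x-x'|.$$
Each of these sets is a Lipschitz image of a subset of the $(k-l)$-dimensional cube
$\pi Q$, and the estimate follows.
\end{proof}

We now turn to Proposition~\ref{main}. If $k>1$, we assume that it holds in dimension
$k-1$, with exponent $N'$. If $k=1$, we put $N'=0$.

It is enough to treat $F\in C^\infty$. Indeed, mollifying $H$ preserves admissibility and
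gives mappings that converge to $F$ locally in $C^1$. Any finite subset of $Z(F)$ is a
limit of sets of nondegenerate zeros of these mappings. Those zeros lie in the $3^k$ unit
cubes that make up $3Q_0$, where $|F|\le C(1+A(F))$.

So let $F$ be smooth and admissible. Take $L=C(2+A(F))\ge2$ with
$\|F\|_{C^s(3Q_0)}\le L$, and let $t$ be the power of $2$ with
\begin{equation}\label{t}
L^{-K}/2<t\le L^{-K}.
\end{equation}
The large constant $K=K(k,s)$ is chosen in the following proof.

\begin{lemma}\label{restrict}
Suppose that a dyadic cube $S\subset Q_0$ of side $t$ contains a zero $x_0$ of $F$ with
$\sigma_1(DF(x_0))\ge1$. Then
$$\sum_{x\in Z(F)\cap S}\ \prod_{l=1}^k\min\left(1,\frac{r_l(x)}t\right)\le C\log^{N'}L.$$
\end{lemma}

\begin{proof}
After permuting variables and components, we may assume that $u=\partial_kF_1$ is an entry
of $DF$ of largest modulus at $x_0$. Then $|u(x_0)|\ge1/k$. On the ball $B(x_0,10kt)$ the
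oscillation of $DF$ is at most $CLt^{\min(1,s-1)}$. If $K$ is large, every entry of $DF$
therefore stays within $|u(x_0)|/2$ of its value at $x_0$. In particular, $1/u$ and the
matrix $\xi=DF/u$ are bounded on this ball by a constant depending only on $k$.

If $k=1$, then $F$ has only one zero in $S$ and we are done. Let $k>1$, and let $S'$ be the
projection of $S$ on the first $k-1$ coordinates. By the monotonicity of $F_1$ in $x_k$,
there is a smooth function $g$ on $S'$, with $|\nabla g|\le C$, whose graph lies in the
ball, is contained in $\{F_1=0\}$, and contains all zeros of $F_1$ in $S$. Put
$$G(x')=(F_2,\dots,F_k)(x',g(x')).$$
On the tangent hyperplane of the graph we have $DF(v',\nabla g\cdot v')=(0,DG\,v')$. The
interlacing of singular values gives
\begin{equation}\label{interlace}
\sigma_{l+1}(DF)\le\sigma_l(DG),\qquad1\le l\le k-1,
\end{equation}
at corresponding points.

We claim that $[G-P']\le C$ on $S'$ for some polynomial mapping $P'$ of degree at most $s$.
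It is essential that $C$ does not depend on $L$. We have
\begin{equation}\label{schur}
\partial_iG_a=\partial_iF_a-\frac{\partial_iF_1\,\partial_kF_a}{\partial_kF_1},
\qquad i<k,\quad2\le a\le k,
\end{equation}
where the right side is evaluated on the graph. The partial derivatives of the right side
with respect to the entries of $DF$ are polynomials in $\xi$. Repeated differentiation
therefore gives
\begin{equation}\label{higher}
D^\nu G=\mathcal L_\nu(\xi)\,D^\nu F+\mathcal R_\nu,\qquad\nu\ge2.
\end{equation}
Here $\mathcal L_\nu(\xi)$ is a linear map whose coefficients are universal polynomials in
$\xi$, and $\mathcal R_\nu$ is a universal polynomial in $1/u$ and $DF,\dots,D^{\nu-1}F$.
There are three cases.

If $1<s<2$, then $[F]\le1$, and (\ref{schur}) expresses $DG$ as a function of $DF$ with
bounded Lipschitz constant. Hence $[G]\le C$.

If $s>2$ is not an integer, then again $[F]\le1$. The functions $\xi$ and $\mathcal R_j$
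have Lipschitz constants at most $L^C$, and $|D^jF|\le CL$. By (\ref{higher}),
$$[G]\le C+L^Ct^{1-\gamma}.$$

If $s$ is an integer, we use (\ref{higher}) with $\nu=s$ and write $D^sF=D^sH+D^sP$. The
term $\mathcal L_s(\xi)D^sH$ is bounded by $C$. Since $D^sP$ is a constant of size at most
$CL$, the remaining terms have Lipschitz constants at most $L^C$. So the oscillation of
$D^sG$ on $S'$ is at most $C+L^Ct$, and we take for $P'$ a Taylor polynomial of $G$ of
order $s$.

The exponents $C$ above do not depend on $K$. Hence the claim follows in each case once $K$
is large.

By Whitney's extension theorem, there is $c=c(k,s)>0$ such that
$$\widehat G(y)=c\,t^{-s}G(x_{S'}+ty)$$
extends from the unit cube to an admissible mapping of $\R^{k-1}$. Also
$A(\widehat G)\le CLt^{-s}\le L^C$. By (\ref{interlace}), distinct points
$x\in Z(F)\cap S$ give distinct points $y\in Z(\widehat G)$, and
$$\prod_{l=1}^k\min\left(1,\frac{r_l(x)}t\right)\le C\,w_{\widehat G}(y).$$
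The induction hypothesis finishes the proof.
\end{proof}

Let $Z_1(F)$ be the set of $x\in Z(F)$ with $\sigma_1(DF(x))\ge1$, and let $N=N'+k-1$. We
can now show that
\begin{equation}\label{large}
\sum_{x\in Z_1(F)}w_F(x)\le C\log^N(2+A(F)).
\end{equation}

Sort the points of $Z_1(F)$ into classes according to the powers of two
$1=t_1\ge t_2\ge\dots\ge t_k\ge t$ determined by
$$t_l\le\max(r_l(x),t)<2t_l.$$
By (\ref{t}) there are at most $C\log^{k-1}L$ classes. Fix one of them and put $t_{k+1}=t$.

Inside a dyadic cube of side $t_l$, the class meets at most $C(t_l/t_{l+1})^{k-l}$ dyadic
cubes of side $t_{l+1}$. This is trivial if $t_l=t$. If $t_l>t$, then $r_l\ge t_l$ on the
class, and Lemma~\ref{cover} applies. Consequently the number of dyadic cubes of side $t$
that meet the class is at most
$$C\prod_{l=1}^k\left(\frac{t_l}{t_{l+1}}\right)^{k-l}=\frac C{t_1t_2\cdots t_k}.$$
Since $r_l=\max(r_l,t)\min(1,r_l/t)$, Lemma~\ref{restrict} shows that the points of the
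class in one such cube contribute at most $Ct_1\cdots t_k\log^{N'}L$ to the sum of $w_F$.
Thus the whole class contributes at most $C\log^{N'}L$, and (\ref{large}) follows.

\section{The general case}

Each nondegenerate zero satisfies $\sigma_1\ge1$ after a suitable rescaling. To add up the
resulting estimates, we use the porosity of the zero set.

\begin{lemma}\label{holes}
There are $A_0>0$ and a positive integer $b$, depending only on $k$ and $s$, with the
following property. If $F$ is admissible and $R$ is a dyadic cube with $A(F_R)\ge A_0$,
then every dyadic cube $S\subset R$ contains a dyadic cube of side $2^{-b}\ell(S)$ on which
$F$ has no zero.
\end{lemma}

\begin{proof}
Take $y\in S$, let $P_y$ be as in Lemma~\ref{taylor}, and write
$\sup_S|P_y|=M\ell(S)^s$. Since the degree of $P_y$ is at most $s$,
$$\sup_R|P_y|\le C\left(\frac{\ell(R)}{\ell(S)}\right)^s\sup_S|P_y|=CM\ell(R)^s.$$
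Hence $A_0\le C(M+1)$, so $M$ is large when $A_0$ is.

On $S$ we have $|DP_y|\le CM\ell(S)^{s-1}$. For a suitable $b$, there is therefore a dyadic
subcube of side $2^{-b}\ell(S)$ on which $|P_y|\ge M\ell(S)^s/2$. On this subcube
$|F|\ge(M/2-C)\ell(S)^s>0$.
\end{proof}

We now complete the proof of Proposition~\ref{main}. Let $\eta=\eta(k,s)\in(0,1)$ be small.
For $x\in Z(F)$, let $Q=Q(x)$ be the dyadic cube that contains $x$ and satisfies
$$\eta r_1(x)/2<\ell(Q)\le\eta r_1(x).$$
At the corresponding zero $y$ of $F_Q$ we have
$$\sigma_1(DF_Q(y))\ge\eta^{1-s}\ge1.$$
By Lemma~\ref{taylor} we can fix $\eta$ so that this forces $A(F_Q)\ge A_0$. Since
$r_l(x)\le r_1(x)\le C\ell(Q)$ for all $l$, we also have $w_F(x)\le C|Q|\,w_{F_Q}(y)$.
Applying (\ref{large}) to each $F_Q$, we obtain
\begin{equation}\label{packing}
\sum_{x\in Z(F)}w_F(x)\le C\sum_Q|Q|\log^N(2+A(F_Q)).
\end{equation}
The last sum runs over the dyadic cubes $Q\subset Q_0$ that contain a zero of $F$ and
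satisfy $A(F_Q)\ge A_0$.

Each such $Q$ lies in a maximal dyadic cube $R\subset Q_0$ with $A(F_R)\ge A_0$. These
cubes $R$ are disjoint. Passing from a cube to one of its children multiplies $A(F_Q)$ by
at most $2^s$. Hence
$$A(F_R)\le\max(2^sA_0,A(F)),$$
and $A(F_Q)\le2^{si}A(F_R)$ when $Q$ is $i$ generations below $R$.

By Lemma~\ref{holes}, the cubes $i$ generations below $R$ that contain a zero have total
measure at most
$$(1-2^{-bk})^{\lfloor i/b\rfloor}|R|\le Ce^{-ci}|R|.$$
So the right side of (\ref{packing}) is at most
$$C\sum_R|R|\sum_{i=0}^\infty e^{-ci}\bigl(i+\log(2+A(F))\bigr)^N\le C\log^N(2+A(F)).$$
This closes the induction and proves Proposition~\ref{main}.

To deduce Theorem~\ref{bezout}, multiply the components of $F$ by constants so that
$\|F_i\|_{C^s}=1$ for each $i$. (There is nothing to prove if a component vanishes
identically.) We may assume that $y$ is a value of $F$. Then a fixed positive multiple
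$\widehat F$ of $F-y$ extends to an admissible mapping that is bounded by $1$ on $\R^k$.
The singular values of $DF$ are bounded, so
$$|\det DF|^{\frac1{s-1}}\le Cw_{\widehat F}.$$
It remains to apply Proposition~\ref{main} on $2^k$ translates of $Q_0$ that cover
$[0,1]^k$.

\section{Bergman spaces}

For a real matrix write $\mu_k=(\sigma_1\cdots\sigma_k)^{1/k}$. The upper estimates in
Theorems~\ref{systems} and~\ref{maps} both come from the following local inequality, which
holds for arbitrary mappings.

\begin{lemma}\label{local}
Let $p>0$, $1\le k\le\min(d,m)$, and $s>1+k/p$. If $F:[0,1]^d\to\R^m$ is of class $C^s$,
then
$$\left|\left\{|F|^{-k}\mu_k(DF)^{p+k}>\lambda\right\}\right|\le\frac C\lambda\,\|F\|_{C^s}^p,
\qquad\lambda>0.$$
Moreover, for $0<q<p+k$,
$$\int_{[0,1]^d}|F|^{p-q}\mu_k(DF)^q\,dx\le C\|F\|_{C^s}^p.$$
\end{lemma}

\begin{proof}
Assume $\|F\|_{C^s}=1$ and put $p_0=k/(s-1)$, so that $p_0<p$. We first show that
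\begin{equation}\label{sublevel}
\int_{\{|F|\le t\}}\mu_k(DF)^{k+p_0}\,dx\le Ct^k,\qquad t>0.
\end{equation}
If $d=m=k$, the area formula turns the left side into
$$\int_{|y|\le t}\ \sum_{F(x)=y}|\det DF(x)|^{\frac1{s-1}}\,dy,$$
and Theorem~\ref{bezout} applies. In general, $\mu_k(DF)^k$ is at most the sum of the
absolute values of the $k\times k$ minors of $DF$. For each minor, we apply the case just
treated to the $k$ components and $k$ variables involved, and then integrate in the other
variables.

Let $E$ be the set in the first assertion, and let $E_i$ be the part of $E$ where
$2^{-i}\le\mu_k(DF)<2^{1-i}$. Only indices $i\ge-C$ occur. On $E_i$ we have
$|F|^k\le C2^{-i(p+k)}/\lambda$, so (\ref{sublevel}) gives
$$|E_i|\le\frac C\lambda\,2^{i(k+p_0)}2^{-i(p+k)}=\frac C\lambda\,2^{-i(p-p_0)}.$$
Summing over $i$ proves the first assertion.

With $\tau=q/(p+k)<1$ we have
$$|F|^{p-q}\mu_k^q=|F|^{p(1-\tau)}\left(|F|^{-k}\mu_k^{p+k}\right)^\tau.$$
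The second assertion follows, because weak $L^1$ of a cube embeds in $L^\tau$.
\end{proof}

Ellipticity enters through the usual interior estimate.

\begin{lemma}\label{interior}
Let $\mathcal A$ be elliptic, $p>0$, and $s>1$. If $E$ is a closed ball or cube contained in
an open set $U$, then every solution in $U$ satisfies
$$\|F\|_{C^s(E)}^p\le C(E,U)\int_U|F|^p\,dx.$$
\end{lemma}

\begin{proof}
For $p\ge1$ this is standard elliptic regularity. By dilation, $|F|$ is then bounded at the
center of any ball by a constant times its mean over that ball. Such an inequality passes
to $|F|^p$ for every $p>0$; see \cite{fs,pav}. The case $p<1$ follows.
\end{proof}

We now prove the upper estimates in Theorem~\ref{systems}. The function $\sigma_\kappa$ is
positive on the unit sphere of the finite-dimensional space of linear solutions. Since
$DF(x)$ belongs to that space,
$$|DF|\le C\sigma_\kappa(DF)\le C\mu_\kappa(DF).$$

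Cover $B$ by Whitney cubes $Q$ whose doubles have bounded overlap and satisfy
$1-|x|^2\sim\ell(Q)$ on $2Q$. Rescale $Q$ to the unit cube and combine Lemma~\ref{local},
for $k=\kappa$, with Lemma~\ref{interior}. We get
$$\lambda V_\alpha\{x\in Q:G_{p+\kappa}(x)>\lambda\}+\int_QG_q\,dV_\alpha
\le C\int_{2Q}|F|^p\,dV_\alpha$$
for $\lambda>0$ and $0<q<p+\kappa$. Summing over $Q$ gives (b) and the bound for the
integral of $G_q$ in (a). The term $|F(0)|^p$ is controlled by Lemma~\ref{interior}.

The reverse inequality in (a) holds for every $q>0$. Its proof uses one more lemma.

\begin{lemma}\label{compact}
Let $\mathcal A$ be elliptic and $p,q,\varepsilon>0$. There is a constant $C_\varepsilon$
such that every solution in $B(0,2)$ satisfies
$$\sup_{B(0,1)}|DF|^p\le\varepsilon\int_{B(0,2)}|F|^p\,dx
+C_\varepsilon\int_{B(0,2)}|F|^{p-q}|DF|^q\,dx.$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence of solutions for which the left side is $1$, the first
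integral is at most $1/\varepsilon$, and the second integral tends to $0$. By
Lemma~\ref{interior}, a subsequence converges locally in $C^1$ to a nonconstant mapping.
On some ball, neither this mapping nor its derivative vanishes. So the second integral
cannot tend to $0$.
\end{proof}

Fix $R\in(1/2,1)$, and for $|x|<R$ put
$$\delta(x)=R-|x|,\qquad M(x)=\delta(x)\sup_{B(x,\delta(x)/4)}|DF|.$$
On $B(x,\delta(x)/2)$, both $\delta(y)$ and $1-|y|^2$ are comparable to their values at $x$,
and $\delta(y)\le1-|y|^2$. Lemma~\ref{compact}, rescaled to this ball, and Fubini's theorem
give
\begin{equation}\label{absorb}
\int_{|x|<R}M^p\,dV_\alpha\le C\varepsilon\int_{|x|<R}|F|^p\,dV_\alpha
+CC_\varepsilon\int_BG_q\,dV_\alpha.
\end{equation}
Here and below the constants are independent of $R$.

Let $\theta=9/10$ and $\rho_i=R(1-\theta^i)$ for $i\ge0$. For a unit vector $\zeta$, let
$a_i(\zeta)$ be the oscillation of $F$ on the segment $[\rho_i,\rho_{i+1}]\zeta$. Then
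$a_i(\zeta)\le M(x)$ at every point $x$ of that segment. The numbers
$$m_i=\int_{\rho_i}^{\rho_{i+1}}(1-r^2)^\alpha r^{d-1}\,dr\sim\theta^i(1-\rho_i)^\alpha$$
satisfy $m_l\le C\theta^{\beta(l-i)}m_i$ for $l\ge i$, where $\beta=\min(1,1+\alpha)>0$. For
$\rho_l\le r\le\rho_{l+1}$,
$$|F(r\zeta)-F(0)|^p\le\Bigl(\sum_{i\le l}a_i(\zeta)\Bigr)^p
\le C\sum_{i\le l}\theta^{-\beta(l-i)/2}a_i(\zeta)^p.$$
Integrating in polar coordinates and summing first over $l$, we obtain
$$\int_{|x|<R}|F-F(0)|^p\,dV_\alpha\le C\int_{|x|<R}M^p\,dV_\alpha.$$

The integral of $|F|^p$ over $|x|<R$ is finite. We may therefore take $\varepsilon$ small in
(\ref{absorb}), absorb that integral, and let $R\to1$. This proves (a).

For (c), let $F$ be a linear solution of rank $\kappa$. Then $|DF|$ is a positive constant,
while $|F|$ is comparable to the distance from a subspace of codimension $\kappa$. Hence
$G_q$ is not locally integrable when $q-p\ge\kappa$. Theorem~\ref{systems} is proved.

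It remains to prove Theorem~\ref{maps}. Each singular value of a complex matrix occurs
twice for the associated real matrix. Thus $\widetilde\mu_kf\sim\mu_{2k}(Df)$ on
$\{|z|<1/2\}$. Choose a closed cube centered at $0$ inside this ball, and $\rho>0$ such
that the cube contains $\{|z|<\rho\}$. Lemma~\ref{local}, with $2k$ in place of $k$, and
Lemma~\ref{interior} give both estimates of Theorem~\ref{maps} with the left side
restricted to $|z|<\rho$ and the right side restricted to $|z|<1/2$.

Apply these estimates to $f\circ\varphi_a$. We have
$\widetilde\mu_k(f\circ\varphi_a)=(\widetilde\mu_kf)\circ\varphi_a$. On $|z|<1/2$, the
pullback of $dv_\alpha$ by $\varphi_a$ is comparable to $(1-|a|^2)^{n+1+\alpha}$ times
Lebesgue measure. So the same estimates hold, uniformly in $a$, on the pseudo-hyperbolic
balls $D(a,\rho)$ and $D(a,1/2)$. Finally, sum over a sequence of points $a$ for which the
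balls $D(a,\rho)$ cover $\bn$ and the balls $D(a,1/2)$ have bounded overlap; see Chapter~2
of \cite{zhu}.

\section{Further Remarks}

Theorem~\ref{bezout} also gives the sharp integrability of the multiplicity function of a
smooth mapping. See \cite{yc} for earlier estimates of the average complexity of fibers.

\begin{cor}\label{indicatrix}
Let $s>1$, let $F:[0,1]^k\to\R^k$ be of class $C^s$, and let $N_F(y)$ be the number of
solutions of $F(x)=y$. Then
$$\int_{\R^k}N_F(y)^s\,dy\le C\prod_{i=1}^k\|F_i\|_{C^s}.$$
\end{cor}

\begin{proof}
Almost every $y$ is a regular value. For such $y$, H\"older's inequality gives
$$N_F(y)^s\le\Bigl(\sum_{F(x)=y}|\det DF(x)|^{\frac1{s-1}}\Bigr)^{s-1}
\sum_{F(x)=y}|\det DF(x)|^{-1}.$$
The first factor is estimated by Theorem~\ref{bezout}. By the area formula, the integral of
the second is at most $1$.
\end{proof}

One family of examples shows that our exponents cannot be improved. For large $\nu$, let
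$$F(x)=\nu^{-s}(\sin\nu x_1,\dots,\sin\nu x_k).$$
These mappings are bounded in $C^s$. They have about $\nu^k$ zeros, at each of which
$|\det DF|=\nu^{-k(s-1)}$. So no exponent smaller than $1/(s-1)$ is possible in
Theorem~\ref{bezout}. Next, $N_F\sim\nu^k$ on a set of measure comparable to $\nu^{-ks}$, so
no exponent larger than $s$ is possible in Corollary~\ref{indicatrix}. Finally,
$$|F|^{-k}\mu_k(DF)^{p+k}\ge c\,\nu^{p+k-sp}$$
on a fixed proportion of the cube, so Lemma~\ref{local} is false for $s<1+k/p$. We have not
settled the borderline case $s=1+k/p$ of that lemma.

The range of $q$ in Theorem~\ref{maps} is sharp, as $f(z)=(z_1,\dots,z_k,0,\dots,0)$ shows.
Ellipticity cannot be dropped from Theorem~\ref{systems}. If $\mathcal A(\xi)a=0$ for nonzero
real vectors $\xi$ and $a$, then the solutions $(2+\sin(\nu\,\xi\cdot x))a$ are uniformly
bounded, while the integral of $G_q$ grows like $\nu^q$ for every $q>0$.

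\end{document}
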